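\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qtn}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NPol}{\mathrm{NPol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Isolated and maximal normal polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal lattice polytopes in $\R^d$ form a poset $\NPol(d)$, introduced by Bruns, Gubeladze, and Micha\l{}ek, whose cover relations add a single lattice point to a polytope. Maximal elements of this poset were only known in dimensions $4$ and $5$, and isolated elements were not known in any dimension. We construct infinitely many isolated elements for every $d\geq4$. When $d\leq3$, we show that an outside lattice point nearest to a normal polytope can always be added to it, and that $\NPol(d)$ is contractible. This decides, in every dimension, whether $\NPol(d)$ is connected, whether it has maximal elements, and whether it has isolated elements.
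\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

This article is about the moves that change a normal polytope by a single lattice point, and about whether these moves make it possible to travel between any two such polytopes. A \emph{lattice polytope} is the convex hull of a finite, non-empty subset of $\Z^d$; it need not be $d$-dimensional. A lattice polytope $P$ is \emph{normal} when, for every positive integer $k$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. This is also known as the integer decomposition property. All the lattice polytopes of dimension at most $2$ are normal \cite[Corollary~2.54]{BG2009}, but from dimension $3$ on, normality is easily lost when a lattice point is added or removed. The moves we consider are those that keep it.

\begin{defn}\label{def.moves}
Let $P\subset\R^d$ be a normal polytope. A lattice point $z$ outside of $P$ \emph{can be inserted} in $P$ if the convex hull of $P\cup\{z\}$ is normal and $z$ is its only lattice point outside of $P$. A vertex $v$ of $P$ \emph{can be deleted} from $P$ if the convex hull of $(P\cap\Z^d)\setminus\{v\}$ is a normal polytope.
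\end{defn}

Each of these two moves undoes the other. Writing $P\leq Q$ when $Q$ results from $P$ by a sequence of insertions, one obtains the poset $\NPol(d)$ of Bruns, Gubeladze, and Micha\l{}ek \cite{BGM2016}, who refer to the insertions in $d$-dimensional polytopes as \emph{quantum jumps}. A polytope is maximal in this poset when it admits no insertion, minimal when it admits no deletion, and \emph{isolated} when it admits neither. We say that $\NPol(d)$ is connected, or contractible, when its order complex is. Connectedness just means that any two normal polytopes are related by a sequence of moves.

Minimal polytopes were studied first. They led to the counterexample to the unimodular covering and integral Carath\'eodory conjectures \cite{BG1999,BGHMW1999}, and they exist in every dimension $d\geq4$. Maximal polytopes have proven harder to find. A few were discovered in dimensions $4$ and $5$ by an extensive computer search in \cite{BGM2016}, where their existence is expected for all $d\geq4$ and left open for $d=3$. Both problems are still open in Gubeladze's survey \cite{Gubeladze2022}. Whether isolated polytopes exist in any dimension is a further open problem \cite{GM2018,Gubeladze2022}, and several search strategies are proposed for it in \cite[Section~3.3]{Gubeladze2022}. By contrast, the analogous poset of rational cones is known to be connected \cite{GM2018}. Sections~\ref{sec.family} and \ref{sec.isolated} are devoted to our first result.

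\begin{thm}\label{thm.main.1}
For every $d\geq4$, the poset $\NPol(d)$ has infinitely many isolated elements, no two of which are unimodularly equivalent.
\end{thm}

The construction starts from an idea of David, Pournin, and Rakotonarivo \cite[Section~5]{DPR2020}. Their moves are different from ours: they add or remove one vertex of an arbitrary lattice polytope, with no regard to normality or to the number of lattice points. They rule out all insertions by shaping a polygon so that the thin regions where an insertion could take place miss the lattice, and they reach higher dimensions by multiplying this polygon by a cube. With the moves of Definition~\ref{def.moves}, a product with a cube is never maximal, because a point can be inserted at lattice distance $1$ beyond a facet coming from the cube. We therefore let the size of the cube vary over the polygon, in such a way that the points just beyond these facets miss the lattice. Normal polytopes surrounded by empty lattice layers already appear in \cite[Theorem~4.3]{BGM2016}, but they admit insertions further away. Here, the interplay between two coordinates of the cube forbids these remote insertions, and all the deletions as well. The polytopes are explicit and the proof does not rely on a computer.

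A polygon and a cube with two coordinates take up four dimensions. In Section~\ref{sec.insertion}, we show that no construction can do with less.

\begin{thm}\label{thm.main.2}
Let $P\subset\R^d$ be a normal polytope, where $d\leq3$, and equip $\R^d$ with any norm. Every point of $\Z^d\setminus P$ whose distance to $P$ is the smallest possible can be inserted in $P$.
\end{thm}

The argument leaves enough freedom to steer the insertions. As is done in \cite{DPR2020} for vertex moves, we will connect polytopes without leaving a box that contains them. By a \emph{lattice box}, we mean a product of $d$ closed intervals with integer endpoints. The following is proven in Section~\ref{sec.connected}.

\begin{thm}\label{thm.main.3}
Let $P\subset\R^d$ be a normal polytope, where $d\leq3$. If $K$ is a lattice box that contains $P$, then $P$ can be transformed into $K$ by a sequence of insertions.
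\end{thm}

One cannot replace $K$ by an arbitrary normal polytope, since the order of $\NPol(3)$ differs from inclusion \cite[Example~2.4]{GM2018}. Together, the three theorems give a complete answer to the above problems.

\begin{cor}\label{cor.main}
If $d\leq3$, then $\NPol(d)$ is contractible and has neither maximal nor isolated elements. If $d\geq4$, then $\NPol(d)$ is disconnected and has both maximal and isolated elements.
\end{cor}

In particular, the non-trivial homotopy type anticipated for $\NPol(d)$ in \cite[Section~3.1]{Gubeladze2022} occurs precisely when $d\geq4$. Section~\ref{sec.discussion} collects the questions that remain, among which is the existence of $3$-dimensional minimal polytopes.

\section{A family of normal polytopes fibered over a square}\label{sec.family}

In this section we describe the polytopes of Theorem~\ref{thm.main.1} and check that they are normal. Consider the following five points of $\Z^2$:
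$$
o=(0,0),\quad a=(2,1),\quad b=(-1,2),\quad p=(0,1),\quad q=(1,1).
$$
Any point $x$ of $\R^2$ is equal to $\alpha(x)a+\beta(x)b$, where
$$
\alpha(x)=\frac{2x_1+x_2}{5}\quad\mbox{and}\quad\beta(x)=\frac{2x_2-x_1}{5}.
$$
Let $B$ be the square with vertices $\pm a$ and $\pm b$, which is described by the inequality $|\alpha(x)|+|\beta(x)|\leq1$. This square is $5$-reflexive in the sense of \cite{KN2012}. It is the union of the triangle $T$ with vertices $o$, $a$, and $b$, and of the three other images of $T$ under the quarter turns around the origin.

Fix an integer $c\geq53$ congruent to $3$ modulo $5$, and denote
$$
f(x)=4+c\bigl(1-|\alpha(x)|-|\beta(x)|\bigr)\quad\mbox{and}\quad g(x)=4+c\bigl(1-\alpha(x)-\beta(x)\bigr).
$$
The function $f$ is concave, invariant under quarter turns, and at least $4$ on $B$. It coincides on $T$ with the affine function $g$.

As the determinant of $a$ and $b$ is $5$, exactly five lattice points $x$ satisfy $0\leq\alpha(x)<1$ and $0\leq\beta(x)<1$. These points are $o$, $p$, $q$, $2p$, and $p+q$. Hence, the lattice points of $T$ are those in the following table.
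\begin{equation}\label{eq.table}
\begin{array}{c|ccccc}
x & o & a & b & p & q\\ \hline
\alpha(x) & 0 & 1 & 0 & 1/5 & 3/5\\
\beta(x) & 0 & 0 & 1 & 2/5 & 1/5\\
f(x) & 4+c & 4 & 4 & 4+2c/5 & 4+c/5\\
f(x)-\lfloor f(x)\rfloor & 0 & 0 & 0 & 1/5 & 3/5
\end{array}
\end{equation}

Given $d\geq3$, we write the points of $\R^d$ as pairs $(x,y)$, where $x\in\R^2$ and $y\in\R^{d-2}$, and we set
$$
P_c=\bigl\{(x,y):x\in B\mbox{ and }|y_i|\leq f(x)\mbox{ for all }i\bigr\}.
$$
This set is convex because $f$ is concave. Since $f$ is affine on $T$, the part of $P_c$ that lies over $T$ is the convex hull of the three cubes that lie over $o$, $a$, and $b$. It follows that $P_c$ is a $d$-dimensional lattice polytope, each of whose vertices is of the form $(v,f(v)\varepsilon)$, where $v\in\{o,\pm a,\pm b\}$ and $\varepsilon\in\{-1,1\}^{d-2}$. It is preserved by the quarter turns of $x$, and by the permutations and sign changes of the coordinates of $y$. These are the transformations we refer to when arguing by symmetry. Note that polytopes fibered in segments over a polygon have been used in \cite{BDGM2015} to study failures of normality.

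The first lemma decomposes the lattice points of $kT$ in such a way that nothing is lost when $f$ is rounded down.

\begin{lem}\label{lem.base}
For any positive integer $k$, every lattice point $x$ of $kT$ is the sum of $k$ lattice points $x^1,\ldots,x^k$ of $T$ such that
\begin{equation}\label{eq.floor}
\sum_{j=1}^k\lfloor f(x^j)\rfloor=\biggl\lfloor\sum_{j=1}^kf(x^j)\biggr\rfloor.
\end{equation}
\end{lem}
\begin{proof}
The numbers $\alpha(x)$ and $\beta(x)$ are non-negative and their sum is at most $k$. The lattice point $x-\lfloor\alpha(x)\rfloor a-\lfloor\beta(x)\rfloor b$ is one of
$$
o,\quad p,\quad q,\quad p+p,\quad p+q,
$$
and the values of $\alpha+\beta$ at these points are $0$, $3/5$, $4/5$, $6/5$, and $7/5$. Accordingly, the integer $k-\lfloor\alpha(x)\rfloor-\lfloor\beta(x)\rfloor$ is at least $0$, $1$, $1$, $2$, or $2$. After adding copies of $o$, we have therefore written $x$ as a sum of exactly $k$ lattice points of $T$. By (\ref{eq.table}), the fractional parts of $f$ at these $k$ points add up to $0$, $1/5$, $3/5$, $2/5$, or $4/5$, respectively. In each case the total is less than $1$, which proves (\ref{eq.floor}).
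\end{proof}

Such a decomposition can be lifted to all the coordinates of the cube at once.

\begin{lem}\label{lem.normal}
The polytope $P_c$ is normal.
\end{lem}
\begin{proof}
Let $(x,y)$ be a lattice point of $kP_c$. By symmetry, we can assume that $x$ belongs to $kT$. Let $x^1,\ldots,x^k$ be the points provided by Lemma~\ref{lem.base}. As $f$ is affine on $T$, we have, for every $i$,
$$
|y_i|\leq kf(x/k)=\sum_{j=1}^kf(x^j).
$$
Since $y_i$ is an integer, (\ref{eq.floor}) shows that $|y_i|$ is at most the sum of the integers $\lfloor f(x^j)\rfloor$. Hence, there are integers $y_i^1,\ldots,y_i^k$ with sum $y_i$ such that $|y_i^j|\leq\lfloor f(x^j)\rfloor$. The lattice points $(x^j,y^j)$ belong to $P_c$, and their sum is $(x,y)$.
\end{proof}

\section{The disconnectedness of $\NPol(d)$ when $d\geq4$}\label{sec.isolated}

We keep the notation of Section~\ref{sec.family} and assume throughout this section that $d\geq4$. Our goal is to show that no move is possible on $P_c$. We begin by narrowing down the candidates for an insertion, without using normality.

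\begin{lem}\label{lem.position}
Let $z=(x,y)$ be a lattice point outside of $P_c$, and let $Q$ be the convex hull of $P_c\cup\{z\}$. If $z$ is the only lattice point of $Q\setminus P_c$, then $x$ belongs to $B$ and
$$
\max_i|y_i|=\lfloor f(x)\rfloor+1.
$$
\end{lem}
\begin{proof}
Suppose for contradiction that $x$ is not in $B$. By symmetry, we can assume that $\alpha(x)$ and $\beta(x)$ are non-negative. The integer $n=5(\alpha(x)+\beta(x))$ is then at least $6$. Define a point $x'$ by
\begin{equation}\label{eq.xprime}
q=\frac1n\,x+\Bigl(1-\frac1n\Bigr)x'.
\end{equation}
The numbers $\alpha(x)/n$ and $\beta(x)/n$ are non-negative and their sum is $1/5$. Since $\alpha(q)=3/5$ and $\beta(q)=1/5$, the numbers $(1-1/n)\alpha(x')$ and $(1-1/n)\beta(x')$ are non-negative too. Their sum is $3/5$, which is less than $1-1/n$. Hence, $x'$ belongs to $T$.

Taking convex combinations of $z$ with the points of $P_c$ that lie over $x'$, we find that $Q$ contains the cube
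$$
\{q\}\times\Bigl(\frac1n\,y+[-r,r]^{d-2}\Bigr),
$$
where $r=(1-1/n)f(x')$. Applying the affine function $g$ to (\ref{eq.xprime}) yields
$$
r=f(q)-\frac{g(x)}{n}=f(q)+\frac c5-\frac{c+4}{n}\geq f(q)+\frac{c-20}{30}\geq f(q)+1.
$$
A closed interval of length $2r$ thus contains at least $2\lfloor f(q)\rfloor+2$ integers, whereas $[-f(q),f(q)]$ contains only $2\lfloor f(q)\rfloor+1$ of them. Therefore, $Q\setminus P_c$ has a lattice point that lies over $q$. This point is not $z$ because $x\neq q$, a contradiction.

We have shown that $x$ is in $B$. Denote $m=\lfloor f(x)\rfloor$. By symmetry, we can assume that $y_1=\max_i|y_i|$. As $z$ is outside of $P_c$, we have $y_1=m+k$ for some positive integer $k$. The polytope $Q$ contains the cube
$$
\{x\}\times\Bigl(\frac1k\,y+\Bigl(1-\frac1k\Bigr)[-m,m]^{d-2}\Bigr).
$$
Among the points $(x,y')$ of this cube, the largest value of $y'_1$ is $m+1$. If $k\geq2$, then the edges of the cube have length at least $m\geq4$, and the cube contains a lattice point $(x,y')$ such that $y'_1=m+1$. This point is neither in $P_c$ nor equal to $z$. Hence, $k=1$.
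\end{proof}

The remaining candidates all destroy normality. This is because the value $4/5$ is missing from the last row of (\ref{eq.table}), and because $y$ has at least two coordinates.

\begin{lem}\label{lem.noinsertion}
No lattice point can be inserted in $P_c$.
\end{lem}
\begin{proof}
Suppose that $z=(x,y)$ can be inserted in $P_c$, and let $Q$ be the resulting polytope. By Lemma~\ref{lem.position} and by symmetry, we can assume that
$$
x\in T,\quad y_1=\lfloor f(x)\rfloor+1,\quad y_2\leq0,
$$
and that $|y_i|\leq f(x)+1$ for all $i$. According to (\ref{eq.table}),
\begin{equation}\label{eq.gap}
y_1\geq f(x)+\frac25.
\end{equation}
Consider the point $e=(p,s)$, where
$$
s_1=f(p)-\frac15,\quad s_2=f(p)+\frac45,\quad\mbox{and}\quad s_i=0\mbox{ when }i\geq3.
$$
By (\ref{eq.table}), $e$ is a lattice point. We claim that $(5e+z)/6$ belongs to $P_c$. Since $p$ and $x$ both are in $T$, where $f$ is affine, the claim amounts to the inequalities
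$$
|5s_i+y_i|\leq5f(p)+f(x).
$$
For all $i$, we have $5s_i+y_i\geq y_i\geq-f(x)-1\geq-f(x)-5f(p)$. The upper bounds are obtained as follows, where the second line uses $f(x)\geq4$:
\begin{align*}
5s_1+y_1&=5f(p)-1+y_1\leq5f(p)+f(x),\\
5s_2+y_2&\leq5f(p)+4\leq5f(p)+f(x),\\
5s_i+y_i&\leq1+f(x)\leq5f(p)+f(x)\quad\mbox{when }i\geq3.
\end{align*}
This proves the claim. Now, the identity
$$
\frac{e+z}{2}=\frac35\cdot\frac{5e+z}{6}+\frac25\,z
$$
shows that $e+z$ is a lattice point of $2Q$. As $Q$ is normal, $e+z$ is the sum of two lattice points of $Q$. These points cannot both belong to $P_c$ because, by (\ref{eq.gap}),
$$
s_1+y_1>f(p)+f(x)=2f\Bigl(\frac{p+x}{2}\Bigr),
$$
so that $e+z$ is not in $2P_c$. One of them is therefore $z$, and the other is $e$. However, $e$ is not in $P_c$ since $s_2>f(p)$, and it is distinct from $z$ since $s_2>0\geq y_2$. Hence, $e$ is not a lattice point of $Q$, a contradiction.
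\end{proof}

In order to rule out deletions, we exhibit for each vertex a lattice point of $2P_c$ that cannot be decomposed without that vertex.

\begin{lem}\label{lem.nodeletion}
No vertex can be deleted from $P_c$.
\end{lem}
\begin{proof}
Let $\one$ be the vector of $\R^{d-2}$ whose coordinates are all equal to $1$. For any lattice point $x$ of $T$, denote
$$
\hat{x}=\bigl(x,\lfloor f(x)\rfloor\one\bigr).
$$
By symmetry, it suffices to treat the vertex $\hat{v}$, where $v$ is either $o$ or $b$. Call $u$ the one of these two points that is not $v$, and call $P'$ the convex hull of the lattice points of $P_c$ other than $\hat{v}$. As $\hat{v}$ is a vertex of $P_c$, it does not belong to $P'$.

Let $z^1$ be obtained from $\hat{v}$ by subtracting $1$ from the coordinate $y_1$, and $z^2$ by subtracting $1$ from each of the coordinates $y_2,\ldots,y_{d-2}$. Both are lattice points of $P_c$ and, since $d\geq4$, both are distinct from $\hat{v}$. According to (\ref{eq.table}),
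$$
5\hat{q}=3\hat{a}+\hat{u}+\hat{v}-3(o,\one).
$$
Hence, the lattice point $w=\hat{v}+\hat{q}$ satisfies
$$
\frac w2=\frac{3\hat{a}+\hat{u}+3z^1+3z^2}{10},
$$
and it belongs to $2P'$. It remains to show that, if $w$ is the sum of two lattice points $(x^1,y^1)$ and $(x^2,y^2)$ of $P_c$, then one of them is $\hat{v}$.

For such a decomposition, $x^1+x^2=v+q$ and, since $g$ is affine,
\begin{equation}\label{eq.tight}
f(x^1)+f(x^2)\geq y^1_1+y^2_1=g(v)+g(q)-\frac35=g(x^1)+g(x^2)-\frac35.
\end{equation}
The function $g-f$ is equal to $c(|\alpha|-\alpha+|\beta|-\beta)$. It is non-negative, and its value is at least $2c/5$ at every lattice point of $B\setminus T$. Therefore, (\ref{eq.tight}) forces both $x^1$ and $x^2$ into $T$. As $\alpha(x^1)+\alpha(x^2)=3/5$, it follows from (\ref{eq.table}) that one of these points, say $x^1$, is $q$. Then $x^2=v$. For every $i$, we now have $y_i^1\leq\lfloor f(q)\rfloor$ and $y_i^2\leq f(v)$, while $y_i^1+y_i^2=\lfloor f(q)\rfloor+f(v)$. Thus, $(x^2,y^2)=\hat{v}$, and $P'$ is not normal.
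\end{proof}

The first main result is obtained by gathering these lemmas.

\begin{proof}[Proof of Theorem \ref{thm.main.1}]
By Lemmas~\ref{lem.normal}, \ref{lem.noinsertion}, and \ref{lem.nodeletion}, $P_c$ is an isolated element of $\NPol(d)$ for every $c\geq53$ congruent to $3$ modulo $5$. The volume of $P_c$ is a strictly increasing function of $c$, so no two of these polytopes are unimodularly equivalent.
\end{proof}

For instance, when $d=4$ and $c=53$, we obtain that the convex hull of the twenty points
$$
(0,0,\pm57,\pm57),\quad\pm(2,1,\pm4,\pm4),\quad\pm(-1,2,\pm4,\pm4),
$$
where all the signs are independent, is an isolated normal polytope.

\section{The insertion move in dimension at most three}\label{sec.insertion}

We now give a sufficient condition for a lattice point to be insertable when $d\leq3$. The condition says that the point is among the first to be hit when the polytope is stretched, at the same speed, in two opposite directions.

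\begin{defn}\label{def.next}
Let $P\subset\R^d$ be a lattice polytope and let $u$ be a vector of $\R^d$. A lattice point $z$ outside of $P$ is \emph{next to $P$ along $u$} if $z$ belongs to $P+u$ and, whenever $-1<t<1$, all the lattice points of $P+tu$ belong to $P$.
\end{defn}

Note that $u$ is not required to be a lattice vector. Assume that $z$ is next to $P$ along $u$. Since $z-u$ is in $P$, we have
\begin{equation}\label{eq.shift}
(1-\lambda)x+\lambda z\in P+\lambda u\quad\mbox{for all }x\in P\mbox{ and }\lambda\in[0,1].
\end{equation}
In particular, $z$ is the only lattice point outside of $P$ in the convex hull of $P\cup\{z\}$. This holds in any dimension, and the whole difficulty lies in normality.

In the next two lemmas, $d$ is equal to $3$, and $z$ is next to $P$ along $u$. We consider three affinely independent lattice points $v^1$, $v^2$, and $v^3$ of $P$, and we assume that there is an affine function $h:\R^3\to\R$ such that
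\begin{equation}\label{eq.h}
h(v^1)=h(v^2)=h(v^3)=0,\quad h(z)=1,\quad\mbox{and}\quad h(x)\leq0\mbox{ for all }x\in P.
\end{equation}
We write $v^4=z$ and call $S$ the tetrahedron with vertices $v^1$ to $v^4$. Observe that $h$ is the fourth barycentric coordinate with respect to $S$. There are unique numbers $\kappa_1$ to $\kappa_4$ such that
$$
u=\sum_{i=1}^4\kappa_iv^i\quad\mbox{and}\quad\sum_{i=1}^4\kappa_i=0.
$$
As $z-u$ belongs to $P$, we have $\kappa_4=h(z)-h(z-u)\geq1$.

\begin{lem}\label{lem.line}
If $y$ is a lattice point such that $0<h(y)<1$, then the line $y+\R u$ is disjoint from $S$.
\end{lem}
\begin{proof}
Suppose that $y+tu$ belongs to $S$, and denote $\lambda=h(y+tu)=h(y)+t\kappa_4$. Then $0\leq\lambda\leq1$, and $y+tu=(1-\lambda)x+\lambda z$ for some point $x$ of the triangle with vertices $v^1$, $v^2$, and $v^3$. By (\ref{eq.shift}), $y$ belongs to $P+(\lambda-t)u$. Since $\kappa_4\geq1$, the number
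$$
\lambda-t=\Bigl(1-\frac1{\kappa_4}\Bigr)\lambda+\frac1{\kappa_4}\,h(y)
$$
lies strictly between $0$ and $1$. By Definition~\ref{def.next}, $y$ is then a point of $P$, which is impossible because $h(y)>0$.
\end{proof}

As in \cite{BGM2016}, normality will be tested on the lattice points of the half-open parallelepiped associated with $S$. The following lemma deals with these points. It rests on the fact that the quadruples of numbers in $[0,1]$ with sum $2$ form an octahedron, all eight facets of which are triangles. We travel through this octahedron in the direction of $u$, and Lemma~\ref{lem.line} prevents us from leaving it through six of these facets.

\begin{lem}\label{lem.octahedron}
Let $\lambda_1$ to $\lambda_4$ be numbers in $[0,1)$ whose sum $s$ is an integer, and assume that $\lambda_4>0$. If $w=\sum_i\lambda_iv^i$ is a lattice point, then $s=2$ and $w-z$ belongs to $P$.
\end{lem}
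\begin{proof}
The integer $s$ is $1$, $2$, or $3$. If $s=1$, then $w$ is a lattice point of $S$ at which $h$ is equal to $\lambda_4$. If $s=3$, then $\sum_i(1-\lambda_i)v^i$ is a lattice point of $S$ at which $h$ is equal to $1-\lambda_4$. Both cases contradict Lemma~\ref{lem.line}, and therefore $s=2$.

Let $t$ be the largest non-negative number such that the four numbers
$$
\mu_i=\lambda_i+t\kappa_i
$$
belong to $[0,1]$. As $\kappa_4\geq1$ and $\lambda_4>0$, this number exists, it is less than $1$, and $\mu_4>0$. Moreover,
$$
w+tu=\sum_{i=1}^4\mu_iv^i\quad\mbox{and}\quad\sum_{i=1}^4\mu_i=2.
$$
By the maximality of $t$, there is an index $j$ such that $\mu_j$ is $0$ or $1$.

Suppose that $j\leq3$ and $\mu_j=1$. The lattice point $y=w-v^j$ is an affine combination of $v^1$ to $v^4$ in which the coefficient of $v^4$ is $\lambda_4$. Hence, $h(y)=\lambda_4$. In addition,
$$
y+tu=\sum_{i\neq j}\mu_iv^i
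$$
is a convex combination of vertices of $S$, which contradicts Lemma~\ref{lem.line}.

Suppose that $j\leq3$ and $\mu_j=0$. In the same way, the lattice point $y=\bigl(\sum_{i\neq j}v^i\bigr)-w$ satisfies $h(y)=1-\lambda_4$, and
$$
y-tu=\sum_{i\neq j}(1-\mu_i)v^i
$$
is a convex combination of vertices of $S$. This contradicts Lemma~\ref{lem.line} again.

The only remaining possibility is that $\mu_4=1$. In that case, $w-z+tu$ is a convex combination of $v^1$, $v^2$, and $v^3$. Hence, $w-z$ is a lattice point of $P-tu$. As $0\leq t<1$, it belongs to $P$ by Definition~\ref{def.next}.
\end{proof}

We can now establish the announced condition.

\begin{thm}\label{thm.next}
Let $P\subset\R^d$ be a normal polytope, where $d\leq3$. If a lattice point $z$ is next to $P$ along some vector, then $z$ can be inserted in $P$.
\end{thm}
\begin{proof}
Let $Q$ be the convex hull of $P\cup\{z\}$. By (\ref{eq.shift}), $z$ is the only lattice point of $Q\setminus P$. If the dimension of $Q$ is at most $2$, then $Q$ is normal. We can thus assume that $d=3$ and that $Q$ is $3$-dimensional.

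If $P$ is a polygon, then $Q$ is a pyramid over $P$ with apex $z$. Otherwise, $Q$ is the union of $P$ and of the pyramids with apex $z$ over the facets of $P$ whose defining inequality is violated by $z$. Decompose the bases of these pyramids into lattice triangles. In both cases, $Q$ is then the union of $P$ and of lattice tetrahedra that satisfy (\ref{eq.h}).

Let $y$ be a lattice point of $kQ$. If $y$ belongs to $kP$, it is a sum of $k$ lattice points of $P$. Otherwise, it belongs to $kS$, where $S$ is one of the above tetrahedra, with vertices $v^1$, $v^2$, $v^3$, and $v^4=z$. We can then write
$$
y=\sum_{i=1}^4n_iv^i+w\quad\mbox{with}\quad w=\sum_{i=1}^4\lambda_iv^i,
$$
where the $n_i$ are non-negative integers, the $\lambda_i$ belong to $[0,1)$, and all these numbers add up to $k$. In particular, $w$ is a lattice point and $s=\sum_i\lambda_i$ is an integer. It suffices to show that $w$ is a sum of $s$ lattice points of $Q$. If $\lambda_4=0$, then $w$ is in $sP$, and this follows from the normality of $P$ (the sum being empty when $s=0$). If $\lambda_4>0$, then by Lemma~\ref{lem.octahedron}, $s=2$ and $w$ is the sum of $z$ and of a lattice point of $P$.
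\end{proof}

This theorem applies, in particular, to the lattice points nearest to $P$.

\begin{proof}[Proof of Theorem \ref{thm.main.2}]
Let $z$ be a point of $\Z^d\setminus P$ whose distance $\delta$ to $P$ is the smallest possible. Pick $x$ in $P$ such that $u=z-x$ has norm $\delta$. When $-1<t<1$, every point of $P+tu$ is at distance less than $\delta$ from $P$, so the lattice points of $P+tu$ all belong to $P$. Hence, $z$ is next to $P$ along $u$, and Theorem~\ref{thm.next} applies.
\end{proof}

As an illustration, consider the polytope $P_c$ of Section~\ref{sec.family} when $d=3$. By (\ref{eq.table}), the point $(q,\lfloor f(q)\rfloor+1)$ is next to $P_c$ along $(0,0,2/5)$, and it can be inserted. The second coordinate of the cube is therefore essential in Lemma~\ref{lem.noinsertion}.

\section{The connectedness of $\NPol(d)$ when $d\leq3$}\label{sec.connected}

In order to keep the inserted points inside a given box, we apply Theorem~\ref{thm.next} with vectors that are parallel to a coordinate axis and have length at most $1$. Denote by $e^1,\ldots,e^d$ the standard basis of $\R^d$.

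\begin{proof}[Proof of Theorem \ref{thm.main.3}]
As $K$ has finitely many lattice points, it suffices to show that one of them can be inserted in $P$ whenever $P\neq K$. Consider the triples $(z,i,t)$ such that $z$ is a lattice point of $K\setminus P$, $i\in\{1,\ldots,d\}$, $t\in\R$, and $z\in P+te^i$.

Any two lattice points of $K$ are joined within $K$ by a sequence of steps of the form $\pm e^i$. As $P$ contains some but not all of the lattice points of $K$, there is a triple such that $|t|=1$. There are finitely many choices for $z$ and $i$, and for each of them the possible values of $t$ form a compact set. We can therefore pick a triple $(z,i,t)$ that minimizes $|t|$, and this triple satisfies $0<|t|\leq1$.

Let $y$ be a lattice point of $P+t'e^i$, where $|t'|<|t|$. Its $i$-th coordinate differs by less than $1$ from that of a point of $K$ with the same other coordinates. Since $K$ is a lattice box, $y$ belongs to $K$. By the minimality of $|t|$, it must then belong to $P$. This shows that $z$ is next to $P$ along $te^i$. By Theorem~\ref{thm.next}, $z$ can be inserted in $P$, and the resulting polytope is contained in $K$.
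\end{proof}

Theorem~\ref{thm.main.3} determines the homotopy type of $\NPol(d)$ when $d\leq3$, by the standard argument for directed posets \cite[Section~1]{Quillen1973}.

\begin{proof}[Proof of Corollary \ref{cor.main}]
Assume that $d\leq3$. Since polytopes are compact and $\Z^d$ is discrete, the nearest points in Theorem~\ref{thm.main.2} always exist. Hence, $\NPol(d)$ has no maximal element, and therefore no isolated element. By Theorem~\ref{thm.main.3}, any finite subset of $\NPol(d)$ admits a large enough lattice box as an upper bound. Every finite subcomplex of the order complex is thus contained in a subcomplex that is a cone. It follows that the order complex is connected and that its homotopy groups vanish. By Whitehead's theorem, it is contractible.

When $d\geq4$, each of the isolated elements provided by Theorem~\ref{thm.main.1} is maximal and forms a connected component of $\NPol(d)$ on its own.
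\end{proof}

It is shown in \cite{DPR2020} that vertex moves connect the $d$-dimensional lattice polytopes in $[0,k]^d$ for all $d\geq2$ and $k\geq1$. For normal polytopes, the corresponding statement depends on the dimension. Call $N(d,k)$ the graph whose vertices are the $d$-dimensional normal polytopes in $[0,k]^d$, and whose edges are the moves of Definition~\ref{def.moves}.

\begin{cor}\label{cor.cube}
If $d\leq3$ and $k\geq1$, then $N(d,k)$ is connected and its diameter is less than $2(k+1)^d$. If $d\geq4$ and $k\geq114$, then $N(d,k)$ is disconnected.
\end{cor}
\begin{proof}
When $d\leq3$, Theorem~\ref{thm.main.3} joins every vertex of $N(d,k)$ to $[0,k]^d$ by fewer than $(k+1)^d$ insertions. When $d\geq4$, the polytope $P_{53}$ is a proper subset of $[-57,57]^d$. Hence, if $k\geq114$, one of its translates is an isolated vertex of $N(d,k)$ distinct from $[0,k]^d$.
\end{proof}

\section{Discussion and open problems}\label{sec.discussion}

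The connectedness of $\NPol(d)$ and the existence of its maximal and isolated elements are now decided in all dimensions, with a common threshold between $3$ and $4$. Minimal elements behave differently with respect to our method. The proof of Theorem~\ref{thm.next} derives the normality of the larger polytope from that of the smaller one, and it cannot be run backwards. We therefore do not settle the following question from \cite{BGM2016}. As observed there, a negative answer would imply that every $3$-dimensional normal polytope is a union of unimodular simplices.

\begin{qtn}
Is there a $3$-dimensional normal polytope from which no vertex can be deleted?
\end{qtn}

By Corollary~\ref{cor.cube}, a random walk that inserts and deletes lattice points can reach all the $3$-dimensional normal polytopes in a cube, while in higher dimensions such a walk misses some normal polytopes as soon as the cube is large. One may hope to repair this by allowing slightly larger moves.

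\begin{qtn}
Given $d\geq4$, is there an integer $m$ such that any two normal polytopes in $\R^d$ are joined by a sequence of normal polytopes in which consecutive terms differ by at most $m$ lattice points?
\end{qtn}

Finally, when $d\geq4$, the only topological feature of $\NPol(d)$ that we have detected is the presence of isolated points.

\begin{qtn}
When $d\geq4$, is the connected component of $[0,1]^d$ in $\NPol(d)$ contractible? Does $\NPol(d)$ have other infinite connected components?
\end{qtn}

\begin{thebibliography}{10}

\bibitem{BDGM2015}
Matthias Beck, Jessica Delgado, Joseph Gubeladze, and Mateusz Micha\l{}ek, \textsl{Very ample and Koszul segmental fibrations}, Journal of Algebraic Combinatorics \textbf{42} (2015), 165--182.

\bibitem{BG1999}
Winfried Bruns and Joseph Gubeladze, \textsl{Normality and covering properties of affine semigroups}, Journal f\"ur die reine und angewandte Mathematik \textbf{510} (1999), 161--178.

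\bibitem{BG2009}
Winfried Bruns and Joseph Gubeladze, \textsl{Polytopes, rings, and $K$-theory}, Springer Monographs in Mathematics, Springer, 2009.

\bibitem{BGHMW1999}
Winfried Bruns, Joseph Gubeladze, Martin Henk, Alexander Martin, and Robert Weismantel, \textsl{A counterexample to an integer analogue of Carath\'eodory's theorem}, Journal f\"ur die reine und angewandte Mathematik \textbf{510} (1999), 179--185.

\bibitem{BGM2016}
Winfried Bruns, Joseph Gubeladze, and Mateusz Micha\l{}ek, \textsl{Quantum jumps of normal polytopes}, Discrete \& Computational Geometry \textbf{56} (2016), 181--215.

\bibitem{DPR2020}
Julien David, Lionel Pournin, and Rado Rakotonarivo, \textsl{Elementary moves on lattice polytopes}, Journal of Combinatorial Theory A \textbf{172} (2020), 105200; arXiv:1810.00185.

\bibitem{Gubeladze2022}
Joseph Gubeladze, \textsl{Normal polytopes: between discrete, continuous, and random}, arXiv:2206.06306 (2022).

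\bibitem{GM2018}
Joseph Gubeladze and Mateusz Micha\l{}ek, \textsl{The poset of rational cones}, Pacific Journal of Mathematics \textbf{292} (2018), 103--115.

\bibitem{KN2012}
Alexander M. Kasprzyk and Benjamin Nill, \textsl{Reflexive polytopes of higher index and the number $12$}, Electronic Journal of Combinatorics \textbf{19} (2012), no.~3, P9.

\bibitem{Quillen1973}
Daniel Quillen, \textsl{Higher algebraic $K$-theory: I}, Lecture Notes in Mathematics, vol.~341, Springer, 1973, pp.~85--147.

\end{thebibliography}

\end{document}
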